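\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cL}{{\cal L}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\ad}{\mathop{\rm ad}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{\bf Radiative Corrections in Vector-Tensor Models\\ to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a non-abelian vector field with field strength $F$ and a minimally coupled adjoint two-form $\phi$. We allow scalar and pseudoscalar mass terms for $\phi$, with coefficients $u$ and $v$, and scalar and pseudoscalar couplings of $\phi$ to $F$, with coefficients $h$ and $m$. Provided the massless pole of the free theory is simple, the model is renormalizable if and only if $u+h^2=0$. In that case its correlation functions at separated points are those of pure Yang-Mills theory to all orders. This covers the pseudoscalar model, for which a one-loop anomaly has been reported. We give its generating functional in closed form and show that there is no anomaly. For $u+h^2\ne0$ we compute an on-shell one-loop divergence that cannot be removed by field redefinitions and counterterms of dimension four or less.
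\end{abstract}

\section{Introduction}

We study Yang-Mills theory for a vector field $W_\mu$ together with an antisymmetric tensor field $\phi_{\mu\nu}$ that has a mass term and mixes with the field strength $F_{\mu\nu}$. When the mass and the mixing are both pseudoscalar, the tensor has no classical degrees of freedom \cite{km} and does not contribute to the one-loop vector self-energy \cite{vec}. The one-loop functions $\langle\phi\phi\rangle$ and $\langle\phi W\rangle$ of \cite{ten,main}, however, violate identities that follow from a shift of $\phi$. It was concluded in \cite{main} that the tensor degrees of freedom return and that the model is not renormalizable. Later the effect was argued to be spurious, and was ascribed to the omission of ghosts associated with second-class constraints \cite{cm}. A model with scalar mass and mixing was also judged non-renormalizable in \cite{main}, by power counting.

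In section 2 we combine the two models into a four-parameter family and trade the tensor for a vector. In section 3 we show that a three-parameter subfamily is equivalent to pure Yang-Mills theory to all orders. It contains the pseudoscalar model, so the identities of \cite{ten,main} hold exactly, and no new ghosts are needed. It also contains renormalizable models with a scalar mass. In section 4 we show that every other model in the family fails to be renormalizable at one loop, even if tensor self-couplings are admitted as counterterms.

All of these statements concern perturbation theory about vanishing fields. We leave out only the parameter values at which the free propagators do not exist or the massless pole is double.

\section{Vector-tensor models with scalar and pseudoscalar masses and couplings}

Our Lagrange density is\footnote{The signature is $(+---)$. Fields take values in the Lie algebra of a compact simple group, and colour contractions are implicit. For two-forms $X\cdot Y=\frac12X_{\mu\nu}Y^{\mu\nu}$, $X^2=X\cdot X$ and $(\star X)_{\mu\nu}=\frac12\epsilon_{\mu\nu\rho\sigma}X^{\rho\sigma}$, so that $\star^2=-1$ and $X\cdot\star Y=\star X\cdot Y$. We drop total derivatives, which do not affect perturbation theory.}
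\begin{equation}
\cL=-\frac12F^2+\frac1{12}G_{\mu\nu\rho}G^{\mu\nu\rho}+\frac12\,\phi\cdot(u+v\star)\phi+\phi\cdot(h+m\star)F
\label{L}
\end{equation}
where $u,v,h,m$ are real and
\begin{equation}
\begin{split}
F_{\mu\nu}&=\partial_\mu W_\nu-\partial_\nu W_\mu+g[W_\mu,W_\nu]\,,\qquad D_\mu=\partial_\mu+g[W_\mu,\ \cdot\ ]\,,\\
G_{\mu\nu\rho}&=D_\mu\phi_{\nu\rho}+D_\nu\phi_{\rho\mu}+D_\rho\phi_{\mu\nu}\,.
\end{split}
\end{equation}
The pseudoscalar model of \cite{km,main} has $u=h=0$ and $v=\mu^2$. The scalar model of \cite{main} has $v=m=0$ and $u=2\kappa^2$, with $h$ twice the coupling used there. We assume throughout that
\begin{equation}
N\equiv(u+h^2)(u-m^2)+(v+hm)^2\ne0\,.
\label{N}
\end{equation}
This implies $r\equiv u^2+v^2\ne0$. The meaning of \eqref{N} is given below.

We first introduce an auxiliary vector. This is a familiar device for two-forms \cite{ft}, and it was applied to the free Abelian tensor with a parity-odd mass in \cite{bkt}. With $V^\mu=D_\nu(\star\phi)^{\mu\nu}$, the tensor kinetic term equals $-\frac12V_\mu V^\mu$, which is the stationary value of $\frac12B_\mu B^\mu-B_\mu V^\mu$. Integrating by parts, we can replace \eqref{L} by
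\begin{equation}
\cL=-\frac12F^2+\frac12B_\mu B^\mu+\frac12\,\phi\cdot(u+v\star)\phi+\phi\cdot\bigl[(h+m\star)F-\star H\bigr]
\label{L1}
\end{equation}
where $H_{\mu\nu}=D_\mu B_\nu-D_\nu B_\mu$. The tensor now appears algebraically. Since $-(u+v\star)^{-1}=a+b\star$ with $a=-u/r$ and $b=v/r$, the square is completed by
\begin{equation}
\phi=\xi+(a+b\star)\bigl[(h+m\star)F-\star H\bigr]\,,
\label{shift}
\end{equation}
which extends the shift of \cite{ten}. The terms $F\cdot\star F$ and $F\cdot\star H$ are total derivatives, and what remains is
\begin{equation}
\cL=-\frac Z2F^2-c\,F\cdot H-\frac a2H^2-\frac b2H\cdot\star H+\frac12B_\mu B^\mu+\frac12\,\xi\cdot(u+v\star)\xi
\label{L2}
\end{equation}
with
\begin{equation}
Z=1+\frac{u(h^2-m^2)+2vhm}{r}=\frac Nr\,,\qquad c=\frac{mu-hv}{r}\,,\qquad Za-c^2=-\frac{u+h^2}{r}\,.
\label{Zc}
\end{equation}
For a spin-one mode of momentum $k$, the determinant of the quadratic form is therefore proportional to $k^2[N+(u+h^2)k^2]$. Condition \eqref{N} says that its zero at $k^2=0$ is simple.

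The kinetic mixing is removed by a shift of the connection, as in Lee-Wick gauge theory \cite{gow}. We set
\begin{equation}
A_\mu=W_\mu+\lambda B_\mu\,,\qquad\lambda=\frac cZ=\frac{mu-hv}{N}\,,\qquad s=a-Z\lambda^2=-\frac{u+h^2}{N}\,.
\label{A}
\end{equation}
Let $\cF$ and $\cH$ be $F$ and $H$ with $A$ in place of $W$, and let $C_{\mu\nu}=g[B_\mu,B_\nu]$. Then
\begin{equation}
F=\cF-\lambda\cH+\lambda^2C\,,\qquad H=\cH-2\lambda C\,.
\label{FH}
\end{equation}
The connection $A+\tau B$ has field strength $\cF+\tau\cH+\tau^2C$, and its Pontryagin density is a total derivative for every $\tau$. Hence so are $\cH\cdot\star\cH+2C\cdot\star\cF$, $\cH\cdot\star C$ and $C\cdot\star C$. The first three terms of \eqref{L2} equal $-\frac Z2(F+\lambda H)^2-\frac s2H^2$, and we arrive at
\begin{equation}
\cL=-\frac Z2(\cF-\lambda^2C)^2-\frac s2(\cH-2\lambda C)^2+b\,C\cdot\star\cF+\frac12B_\mu B^\mu+\frac12\,\xi\cdot(u+v\star)\xi\,.
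\label{L3}
\end{equation}

Because $\star$ is four-dimensional, the continuation to $n=4-2\ve$ dimensions has to be specified. We keep $\epsilon_{\mu\nu\rho\sigma}$ and the indices of $\phi$ four-dimensional, and give $W_\mu$ and $B_\mu$ $n$ components. Products of two-forms in \eqref{L1} run over four-dimensional indices. Writing $X_\perp$ for the remaining components of a two-form, we add to \eqref{L1} the gauge invariant term
\begin{equation}
-\frac12\left(ZF_\perp^2+2c\,F_\perp\cdot H_\perp+aH_\perp^2\right),
\label{ev}
\end{equation}
which is absent at $n=4$. Then \eqref{L2} and \eqref{L3} hold exactly in $n$ dimensions. In the pseudoscalar model $Z=1$ and $a=c=0$, so \eqref{ev} merely completes the $n$-dimensional Yang-Mills term. We fix the gauge by adding $-\frac Z2(\partial_\mu A^\mu)^2$ and the Faddeev-Popov ghosts for $A$. In the pseudoscalar model $A=W$, and this is the gauge used in \cite{main}.

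We shall use two standard properties of dimensional regularization \cite{dimreg}. Scaleless integrals vanish, and in particular so does the integral of any polynomial. Also, Green's functions are unchanged by a local change of variables, provided the inserted operators are transformed as well. Our change $(W,B,\phi)\to(A,B,\xi)$ is polynomial and triangular, with a polynomial inverse and unit Jacobian.

\section{Absence of anomalies in vector-tensor models with $u+h^2=0$}

For $u=-h^2$, \eqref{L} is the Stueckelberg-type Lagrangian $\frac1{12}G_{\mu\nu\rho}G^{\mu\nu\rho}-\frac12(F-h\phi)^2$ of \cite{main} supplemented by the two pseudoscalar terms. Condition \eqref{N} becomes $v+hm\ne0$, and
\begin{equation}
s=0\,,\qquad Z=\frac{(v+hm)^2}{h^4+v^2}>0\,,\qquad\lambda=-\frac{h}{v+hm}\,.
\end{equation}
Since now $Z\lambda^2=a$, \eqref{L3} reduces to
\begin{equation}
\cL=-\frac Z2\cF^2+\frac12B_\mu B^\mu+C\cdot(a+b\star)\cF-\frac{a\lambda^2}2C^2+\frac12\,\xi\cdot(u+v\star)\xi\,.
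\label{L0}
\end{equation}
No derivative acts on $B$ or $\xi$, and no term is linear in them. As power series in $g$, their field equations have only the solution $B=\xi=0$. By \eqref{shift} and \eqref{A} we then have $W=A$ and $\phi=R\cF$, where $R=(a+b\star)(h+m\star)$.

The same reduction occurs at every loop order. Let $O_1,\dots,O_p$ be polynomials in $W$, $\phi$ and their derivatives. Express them in terms of $A$, $B$ and $\xi$, and take any graph contributing to $\langle O_1(x_1)\cdots O_p(x_p)\rangle$. Consider the subgraph formed by its $B$ and $\xi$ lines, counting the insertions as vertices. These lines have constant propagators.

If the subgraph contains a closed loop, we can route one loop momentum around that loop alone. The integrand is a polynomial in this momentum, and the graph vanishes. Otherwise the subgraph is a union of trees. A tree with at least one line has at least two endpoints, and exactly one $B$ or $\xi$ line ends at each of them. No vertex of \eqref{L0} or of the ghost action has this property, so the endpoints are distinct insertions $O_i$ and $O_j$. They are joined by a chain of constant propagators, which makes the graph proportional to $\delta(x_i-x_j)$ or its derivatives.

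The only other graphs are those with no $B$ or $\xi$ line at all. We conclude that, to all orders and for distinct points $x_i$,
\begin{equation}
\Bigl\langle\,\prod_iO_i[W,\phi](x_i)\Bigr\rangle=\Bigl\langle\,\prod_iO_i[A,R\cF](x_i)\Bigr\rangle_{\rm YM}
\label{equiv}
\end{equation}
where the right side is computed in pure Yang-Mills theory with squared coupling $g^2/Z$.

The model is thus renormalizable. The parameters $u,v,h,m$ need no renormalization, $g^2/Z$ runs with the pure Yang-Mills beta function, and each $O_i$ is renormalized as the Yang-Mills composite operator into which it is mapped. Off-shell vertex functions with $B$ legs may diverge, but they enter only contact terms. The same proof applies if we add interactions that are at least quadratic in $B$ and $\xi$. When $h=0$ it also applies with matter minimally coupled to $W$, the right side of \eqref{equiv} then including that matter. A continuation other than \eqref{ev} may call for finite counterterms, but one gauge invariant scheme in which \eqref{equiv} holds is enough to exclude an anomaly.

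In the pseudoscalar model the contact terms can be found as well. There $\lambda=a=0$, $b=1/v$ and $\phi=\xi+(H-mF)/v$. The $B$ dependence of \eqref{L0} is $\frac12B_\mu E^{\mu\nu}B_\nu$ with
\begin{equation}
E^{\mu\nu}=\eta^{\mu\nu}-\frac gv\ad(\star F)^{\mu\nu}\,.
\end{equation}
We add sources $J_\mu W^\mu+K\cdot\phi$ and write $(DK)^\nu=D_\mu K^{\mu\nu}$. The integrals over $\xi$ and $B$ are Gaussian. The determinant of $E$ is a sum of closed $B$ loops and equals one. The generating functional is therefore
\begin{equation}
\left\langle\exp i\int\left[J_\mu W^\mu-\frac mvK\cdot F+\frac1{2v}K\cdot\star K-\frac1{2v^2}(DK)^\mu E^{-1}_{\mu\nu}(DK)^\nu\right]\right\rangle_{\rm YM}
\label{gen}
\end{equation}
with $E^{-1}$ expanded in powers of $g$. The $W$-dependent part of the last term is a local operator, whose vacuum expectation value is scaleless and vanishes. Differentiating \eqref{gen}, we find to all orders
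\begin{equation}
\begin{gathered}
\langle\phi W\rangle=-\frac mv\langle FW\rangle_{\rm YM}\,,\qquad\langle F\phi\rangle+\langle\phi F\rangle=-\frac{2m}v\langle FF\rangle_{\rm YM}\,,\\
\langle\phi\phi\rangle=\frac{m^2}{v^2}\langle FF\rangle_{\rm YM}+\langle\phi\phi\rangle_{{\rm tree},\ m=0}\,.
\end{gathered}
\label{id}
\end{equation}
These contain the two identities that were reported to fail in \cite{main}.

In \eqref{id}, $F$ is the full composite operator, so its Green's functions are not determined by the vector self-energy alone. This point was made for the auxiliary field of first-order Yang-Mills theory in \cite{mbfm}, from which we can take the one-loop poles. Let $t=g^2C_2/(16\pi^2\ve)$, with $C_2$ the adjoint Casimir. Relative to the tree value of $\langle FW\rangle$, the Feynman gauge self-energy contributes $\frac53t$. The graph in which $g[W_\mu,W_\nu]$ meets a three-vector vertex contributes $-\frac32t$. In $\langle FF\rangle$ the latter graph occurs twice, and there is also a bubble joining the two commutators (see eqs.~(3.3), (3.4) and (4.3)--(4.5) of \cite{mbfm}). In Euclidean space this gives
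\begin{equation}
\begin{split}
\langle\phi W\rangle_{\rm pole}&=\frac t6\,\langle\phi W\rangle_{\rm tree}\,,\\
\langle\phi_{\mu\nu}\phi_{\rho\sigma}\rangle_{\rm pole}&=\frac{m^2t}{v^2}\left[-\frac43\,\frac{\Pi_{\mu\nu\rho\sigma}}{k^2}+\delta_{\mu\rho}\delta_{\nu\sigma}-\delta_{\mu\sigma}\delta_{\nu\rho}\right]
\end{split}
\label{poles}
\end{equation}
where $\Pi_{\mu\nu\rho\sigma}=k_\mu k_\rho\delta_{\nu\sigma}-k_\nu k_\rho\delta_{\mu\sigma}+k_\nu k_\sigma\delta_{\mu\rho}-k_\mu k_\sigma\delta_{\nu\rho}$. Apart from the contact term, these poles are absent for the locally redefined fields $(1-\frac56t)W$ and $\phi-\frac{2m}{3v}tF$.

In this normalization \cite{ten,main} report $\frac{19}6$ in place of $\frac16$ and $\frac{14}3$ in place of $-\frac43$. They find the same contact term, and further terms of order $v^{-3}$ and $v^{-4}$ that \eqref{id} excludes. Since $\frac{19}6=\frac53+\frac32$ and $\frac{14}3=\frac53+2\cdot\frac32$, a relative sign between the $\phi WW$ and $WWW$ vertices is a likely source of the discrepancy. We have not retraced those diagrams, and nothing above depends on this suggestion.

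We also note that the second-class ghosts of \cite{cm} do not contribute. Their kinetic operator, eq.~(37b) there, is $v^2$ times the unit matrix plus a differential operator whose coefficients are polynomials in the fields and vanish at zero field. Their propagator is constant, so each of their loops vanishes just as a $B$ loop does.

\section{Non-renormalizability of vector-tensor models with $u+h^2\ne0$}

When $s\ne0$, \eqref{L3} describes a gluon and an adjoint vector of squared mass $M^2=1/s$. Power counting then fails, but it also fails for \eqref{L} in the models of section 3, so a calculation is needed.

We ask whether the one-loop ultraviolet pole can be cancelled by a local field redefinition together with a counterterm. The counterterm may be any Lorentz and gauge invariant polynomial of dimension at most four, where $W$ and $\phi$ have dimension one. It need not appear in \eqref{L}. On a solution of the field equations, field redefinitions drop out, and the one-loop action does not depend on the gauge or on the choice of variables \cite{onshell}. It is therefore enough to find solutions on which no counterterm matches the pole.

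We fix a non-zero element $T$ of the Lie algebra and take
\begin{equation}
A_\mu=\alpha_\mu T\,,\qquad B_\mu=\beta_\mu T\,,\qquad\xi=0\,,\qquad f=d\alpha\,,\qquad e=d\beta\,.
\label{bg}
\end{equation}
All commutators vanish. Hence \eqref{bg} is an exact solution whenever $\alpha$ obeys the free Maxwell equation and $\beta$ obeys the free Proca equation with mass $M$. We shall compute the part of the pole that is quartic in these waves, through first order in $\beta$.

There is no term linear in $B$ in \eqref{L3}. The mixing between the fluctuations of $A$ and $B$ is thus of order $\beta$, and it affects the determinant only at order $\beta^2$. Up to that order, the fluctuations of $A$ and the ghosts give the pure Yang-Mills pole in background gauge, which is quadratic in $f$. The terms of \eqref{L3} that are quadratic or cubic in $B$ are
\begin{equation}
-s\left(\frac12\cH^2+\cF\cdot C-2\lambda\,\cH\cdot C\right)+\frac12B_\mu B^\mu+C\cdot\Phi\,,\qquad\Phi=(a+b\star)\cF\,.
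\label{LB}
\end{equation}
Here $\frac12\cH^2+\cF\cdot C$ and $\cH\cdot C$ are the quadratic and cubic terms in the expansion of $\frac12(\cF+\cH+C)^2$. Through first order in $\beta$, the Hessian of the bracket in \eqref{LB} is therefore the Yang-Mills Hessian at the connection $A'=(\alpha-2\lambda\beta)T$.

We continue to Euclidean space, keeping $\star^2=-1$. From now on $D$ and $F'$ are the covariant derivative and field strength of $A'$, a hat denotes $g\ad$, and a dagger denotes the transpose. Up to the constant factor $s$, the Hessian for $B$ is $P_1^{-1}-DD^\dagger$, where we define
\begin{equation}
(P_1^{-1})_{\mu\nu}=(-D^2+M^2)\delta_{\mu\nu}-2\hat F'_{\mu\nu}+M^2\hat\Phi_{\mu\nu}\,,\qquad P_0^{-1}=-D^2+M^2\,.
\label{P}
\end{equation}
This is the operator of a charged vector with anomalous magnetic and electric dipole moments. Such moments have long been known to worsen divergences \cite{ly}. We reduce its determinant to those of minimal operators, adapting a standard treatment of the Proca field \cite{bv} (see \cite{sal} for general mass-like couplings).

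Commuting derivatives gives
\begin{equation}
P_1^{-1}D=DP_0^{-1}+M^2\Xi\,,\qquad\Xi_\mu=\hat\Phi_{\mu\nu}D_\nu-s\hat\jmath_\mu\,,\qquad j_\mu=D_\nu F'_{\nu\mu}\,,
\end{equation}
where $j$ is of order $\beta$. Thus $P_1D=(D-M^2P_1\Xi)P_0$. Using this relation and its transpose, we find
\begin{equation}
1-D^\dagger P_1D=M^2P_0(1+UP_0)\,,\qquad U=D^\dagger\Xi-M^2\,\Xi^\dagger P_1\Xi\,.
\end{equation}
Since $\det(P_1^{-1}-DD^\dagger)=\det P_1^{-1}\,\det(1-D^\dagger P_1D)$, the contribution of $B$ to the Euclidean effective action is
\begin{equation}
\Gamma=\frac12\Tr\ln P_1^{-1}-\frac12\Tr\ln P_0^{-1}+\frac12\Tr\ln(1+UP_0)\,.
\label{Gam}
\end{equation}
The poles of the first two terms are given by the usual heat kernel coefficient and are at most quadratic in the fields.

On our background $D_\mu\Phi_{\mu\nu}=0$ and $D_\mu j_\mu=0$. Through first order in $j$ we then have
\begin{equation}
U=U_0+s\hat\jmath_\mu D_\mu+U_{-1}\,,\qquad U_0=-\frac12\hat\Phi_{\mu\nu}\hat F'_{\mu\nu}-M^2D^\dagger\hat\Phi P_1\hat\Phi D\,.
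\end{equation}
The operator $U_0$ is of order zero in the loop momentum and has two explicit field factors. The cross term $U_{-1}$ in $\Xi^\dagger P_1\Xi$ is of order $-1$ and has the explicit factors $j$ and $\Phi$. The pole of each trace in the expansion of \eqref{Gam} is local and gauge invariant. Any further field therefore enters it as $F'$ or $\Phi$ and uses up two units of the degree of divergence.

A trace with $l$ factors $U_0P_0$ and no $j$ has degree $4-2l$. Its pole has at most three fields for $l=1$, has exactly four for $l=2$, and is absent for $l>2$. With one additional factor $\hat\jmath_\mu D_\mu P_0$ the degree is $3-2l$, and the pole has at most three fields. With one additional factor $U_{-1}P_0$ the degree is $1-2l$, and the pole has at most two.

The quartic pole thus comes entirely from $-\frac14\Tr(U_0P_0)^2$. This diverges logarithmically, so only the leading symbol of $U_0$ matters. Let $\varphi=(a+b\star)f$, and let $\ell_\mu$ be the unit vector along the loop momentum. On an eigenvector of $g\ad T$ with eigenvalue $iq$, the symbol is
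\begin{equation}
q^2\left[\varphi\cdot(f-2\lambda e)+M^2\,\ell_\mu\varphi_{\mu\rho}\varphi_{\rho\nu}\ell_\nu\right].
\end{equation}
To average its square over $\ell$, bring $\varphi$ to block diagonal form with entries $\varphi_1,\varphi_2$. Then $\ell_\mu\varphi_{\mu\rho}\varphi_{\rho\nu}\ell_\nu=-\theta\varphi_1^2-(1-\theta)\varphi_2^2$, with $\theta$ uniformly distributed on $[0,1]$. Its mean is $-\frac12\varphi\cdot\varphi$, and its variance is $\frac1{12}(\varphi_1^2-\varphi_2^2)^2=\frac1{12}[(\varphi\cdot\varphi)^2+(\varphi\cdot\star\varphi)^2]$. The radial integral gives $1/(16\pi^2\ve)$. In Minkowski space the quartic pole in the effective Lagrangian is therefore
\begin{equation}
\begin{gathered}
\cL_{\rm pole}=\frac{g^4\,{\rm tr}(\ad T)^4}{64\pi^2\ve}\;\cQ\,,\\
\cQ=\left[\varphi\cdot(f-2\lambda e)-\frac{M^2}2\varphi\cdot\varphi\right]^2+\frac{M^4}{12}\left[(\varphi\cdot\varphi)^2+(\varphi\cdot\star\varphi)^2\right]+O(\beta^2)
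\end{gathered}
\label{Q}
\end{equation}
with ${\rm tr}(\ad T)^4>0$. In the scalar model of \cite{main}, for example, $\cQ=M^{-4}[\frac13(f\cdot f)^2+\frac1{12}(f\cdot\star f)^2]$ to this order. If $\Phi$ were zero, $B$ would have gyromagnetic ratio two and \eqref{Q} would vanish, in agreement with the finiteness of light-by-light scattering in that case \cite{ph}. This never happens here, because $a^2+b^2=1/r$.

It remains to compare \eqref{Q} with the counterterms. The only invariants of dimension at most four that are quartic in the waves \eqref{bg} are of the form $\phi^4$. These must be examined, because on shell $\phi$ is in general a multiple of the field strengths. We split each two-form as $f=f_++f_-$ with $\star f_\pm=\pm if_\pm$, and define
\begin{equation}
x=f_+\cdot f_+\,,\qquad y=f_+\cdot e_+\,,\qquad z=a+ib\ne0\,,\qquad\gamma=z-\frac12M^2z^2\,.
\end{equation}
A bar denotes the conjugate quantity. Then
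\begin{equation}
\cQ=(\gamma x+\bar\gamma\bar x)^2+\frac13M^4|z|^4\,x\bar x-4\lambda(zy+\bar z\bar y)(\gamma x+\bar\gamma\bar x)+O(\beta^2)\,.
\label{Qh}
\end{equation}

The seven monomials in \eqref{Qh} involve different sets of helicities for the massless waves. None of them is a total derivative on shell. To see this, evaluate them on four plane waves whose momenta sum to zero, and choose $e_+\propto\zeta\zeta$. Any spinor $\zeta$ is allowed, since $M\ne0$. In spinor notation, up to constant factors,
\begin{equation}
\begin{aligned}
x^2&\to[12]^2[34]^2+[13]^2[24]^2+[14]^2[23]^2\,,&\quad x\bar x&\to[12]^2\langle34\rangle^2\,,\\
xy&\to[12]^2[3\zeta]^2+[23]^2[1\zeta]^2+[31]^2[2\zeta]^2\,,&\quad\bar xy&\to\langle12\rangle^2[3\zeta]^2\,.
\end{aligned}
\end{equation}
These and their conjugates are non-zero for generic momenta and polarizations, whereas a total derivative gives zero. A counterterm must therefore match each coefficient in \eqref{Qh} separately.

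By \eqref{shift} and \eqref{FH}, the tensor field on the solution \eqref{bg} is
\begin{equation}
\phi_+=z\bigl[(h+im)(f_+-\lambda e_+)-ie_+\bigr]T\,.
\end{equation}
If $h=m=0$, a $\phi^4$ term is of order $\beta^4$. It cannot match the coefficient of $x\bar x$ in \eqref{Qh}, which is
\begin{equation}
k_0=2|\gamma|^2+\frac13M^4|z|^4>0\,.
\label{k0}
\end{equation}
Otherwise $\phi_+$ is a non-zero multiple of $f_++\omega e_+$, where
\begin{equation}
\omega=-\lambda-\frac i{h+im}\,.
\end{equation}
A quartic Lorentz invariant of $\phi$ is then a combination of $w^2$, $w\bar w$ and $\bar w^2$, with $w=x+2\omega y+O(\beta^2)$. Matching $x^2$ and $x\bar x$ fixes the coefficients of $w^2$ and $w\bar w$ to be $\gamma^2$ and $k_0$. Matching $xy$ and $\bar xy$ then requires
\begin{equation}
\gamma^2\omega=-\lambda z\gamma\,,\qquad k_0\,\omega=-2\lambda z\bar\gamma\,.
\label{match}
\end{equation}
If $\gamma=0$, the second equation gives $\omega=0$. If $\gamma\ne0$, the two together give $(k_0-2|\gamma|^2)\omega=0$, and by \eqref{k0} we again have $\omega=0$. But $\omega=0$ means $h=0$ and $\lambda m=-1$. By \eqref{A} this is $N=-m^2u$, and by \eqref{N} it follows that $u^2+v^2=0$, which is excluded.

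No admissible counterterm therefore removes the pole \eqref{Q}. Together with section 3, this shows that for $N\ne0$ the model \eqref{L} is renormalizable if and only if $u+h^2=0$, and that it is then perturbatively equivalent to pure Yang-Mills theory.

\end{document}
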